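# The averaging criterion for switching diffusions with countably many regimes and state-dependent rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved that a diffusion switched by a finite Markov chain is exponentially ergodic, or transient, when a Lyapunov function decreases on average over the regimes. We extend this to countably many regimes and to state-dependent switching rates that may be unbounded over the regimes and need not converge at infinity. The process inherits its rate of convergence, polynomial, subexponential or exponential, from the return times of the switching component. For state-independent switching the criterion holds for every positive recurrent chain, and we also treat the case of zero average. Examples show that the threshold and the integrability hypotheses are sharp.

## 1. Introduction

Let $\mathcal M$ be a finite or countable set with at least two elements. We study the Markov process $Z=(X,\Lambda)$ on $\mathbb R^d\times\mathcal M$ in which
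$$dX_t=b(X_t,\Lambda_t)\,dt+\sigma(X_t,\Lambda_t)\,dB_t$$
and $\Lambda$ jumps from $i$ to $j$ at rate $q_{ij}(X_t)$. Write $Q_x=(q_{ij}(x))$. Let $L_i$ be the generator of the diffusion in regime $i$, and $\mathcal A$ the generator of $Z$.

### Known results

Shao [14, Theorem 2.1] assumes that $\mathcal M$ is finite, that $Q_x\equiv Q$ has stationary law $\mu$, and that
$$V(x)>0,\qquad L_iV(x)\le\beta_iV(x)\qquad(|x|>r_0,\ i\in\mathcal M).\tag{1}$$
If $\sum_i\mu_i\beta_i<0$, then $Z$ is exponentially ergodic when $V\to\infty$ at infinity, and transient when $V\to0$. For state-dependent rates, or for infinite $\mathcal M$, he replaces the average by stronger M-matrix conditions [14, Theorems 2.6, 2.7].

The strongest extensions known to me are the following.

- Nguyen and Yin [13] treat countable $\mathcal M$, even with past-dependent switching. Their coefficients are asymptotically linear, uniformly in $i$. Their rates converge at infinity, uniformly in $i$, to an irreducible matrix, and their hypotheses force the limiting chain to be *strongly ergodic*. A negative average then gives positive recurrence and convergence in total variation.
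- Lazić and Sandrić [11] obtain geometric and subgeometric rates for *finite* $\mathcal M$ when $Q_x$ converges at infinity.
- Other sufficient conditions use a principal eigenvalue [16], or comparison with an autonomous chain on an ordered regime space [6, 15].
- In discrete time, with an *autonomous* environment, averaged drift conditions give positive recurrence or ergodicity [10, 17]. Further contractivity assumptions give mixing rates [12].

### What is new

Theorem 1 needs neither strong ergodicity, nor convergence of $Q_x$, nor an order on $\mathcal M$. It gives ergodicity, rates of convergence and transience from one inequality $\bar\beta<0$. Theorem 2 removes finiteness of $\mathcal M$ from Shao's theorem, characterizes exponential ergodicity, and covers the critical case. Theorem 3 proves sharpness.

The plain ergodicity statement for autonomous switching has the discrete-time precedents just cited. We do not treat past-dependent or null recurrent switching, or the rates obtained in [11] under sublinear drift conditions.

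## 2. Results

We assume the following throughout.

**(H1)** For each $i$, the functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ are locally Lipschitz with at most linear growth, and $\sigma\sigma^*(x,i)$ is positive definite for every $x$. Constants may depend on $i$.

**(H2)** Each $Q_x$ is conservative and irreducible, each $q_{ij}$ is continuous, and $\bar q_i:=\sup_x|q_{ii}(x)|<\infty$ for each $i$.

**(H3)** Either $Q_x\equiv Q$ is non-explosive, or there are a constant $C$ and a function $w:\mathcal M\to[1,\infty)$ with finite sublevel sets such that $Q_xw\le Cw$ for all $x$.

Condition (H3) rules out explosion and is automatic for finite $\mathcal M$.

We call $Z$ *ergodic* if it is positive Harris recurrent, with invariant law $\pi$, and $\|P_t(z,\cdot)-\pi\|\to0$ in total variation for all $z$. It is *exponentially ergodic* if this distance is $o(e^{-ct})$ for some $c>0$ and all $z$. It is *transient* if, from every starting point, it almost surely leaves each compact set for good.

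A *rate* is a continuous, nondecreasing, unbounded function $r$ on $[0,\infty)$ with $r(0)=1$ and $\log r$ concave. Examples are $(1+t)^\alpha$ with $\alpha>0$, and $\exp(t^\alpha)$ with $0<\alpha\le1$.

**The Lyapunov condition.** Let $V\in C^2(\mathbb R^d)$ be positive and put $\ell(x,i)=L_iV(x)/V(x)$. We assume that there are real numbers $\beta_i$ with
$$\limsup_{|x|\to\infty}\ell(x,i)\le\beta_i\quad\text{for each }i.\tag{A}$$
No uniformity in $i$ is required. Fix numbers $K_i\ge\max\{1,\beta_i,\sup_x\ell(x,i)\}$.

**The worst-case average.** Let $\mathcal R_i(R)$ be the closed convex hull in $\ell^1(\mathcal M)$ of the rows $\{q_{i\cdot}(x):|x|\ge R\}$, and let $\mathcal R_i=\bigcap_R\mathcal R_i(R)$. Let $\mathcal Q$ be the set of matrices whose $i$-th row lies in $\mathcal R_i$ for every $i$. These are non-explosive rate matrices (Section 3). Define
$$\bar\beta=\sup\Big\{\sum_i\nu_i\beta_i:\ \nu\text{ is a stationary law of some }Q\in\mathcal Q,\ \sum_i\nu_iK_i<\infty\Big\}.$$
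If $Q_x$ converges entrywise at infinity, then $\mathcal Q$ consists of the limit alone.

**Return times.** Fix a nonempty finite set $F\subset\mathcal M$ and put
$$T=\inf\{t\ge1:\Lambda_t\in F\},\qquad \Gamma=\int_0^TK_{\Lambda_t}\,dt\ \ge T.$$
When the $K_i$ can be taken constant, $\Gamma$ is a multiple of $T$.

**Theorem 1.** *Assume (A) and $\bar\beta<0$.*

*(a) Suppose $V\to\infty$ and, for each $i$, $\Gamma$ is uniformly integrable under the family $(\mathbb P_{x,i})_{x\in\mathbb R^d}$. Then $Z$ is ergodic.*

*(b) Suppose $V\to\infty$. Let $r$ be a rate and $c>0$, and suppose $\sup_x\mathbb E_{x,i}[\Gamma\, r(c\Gamma)]<\infty$ for each $i$. Then $Z$ is ergodic, and there is $c'>0$ such that*
$$r(c't)\,\|P_t(z,\cdot)-\pi\|\to0\quad\text{for all }z.$$

*(c) Suppose $V\to0$ and $\int_0^\infty\sup_x\mathbb P_{x,i}(\Gamma>t)\,dt<\infty$ for each $i$. Then $|X_t|\to\infty$ almost surely, from every starting point.*

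For finite $\mathcal M$, take $F=\mathcal M$. Then $\Gamma$ is bounded, so $\bar\beta<0$ alone gives exponential ergodicity or transience.

For infinite $\mathcal M$, moments of $T$ can be checked on the rates, as in [7]. Let $v:\mathcal M\to[1,\infty)$ and $k>1$.

- If $Q_xv\le-cv^{1-1/k}+C1_F$ for all $x$, then $\sup_x\mathbb E_{x,i}T^k<\infty$.
- If $Q_xv\le-cv+C1_F$ for all $x$, then $\sup_x\mathbb E_{x,i}e^{cT}<\infty$.

Indeed, $\mathbb E_{x,i}v(\Lambda_1)\le v_i+C$. Until $F$ is hit, $(v(\Lambda_t)^{1/k}+ct/k)^k$ is a supermartingale in the first case, by concavity in $v$, and $e^{ct}v(\Lambda_t)$ is one in the second.

For state-independent switching the hypotheses become explicit. Fix $o\in\mathcal M$. For the chain started at $o$, let $\zeta$ be the time of its first return to $o$ after leaving.

**Theorem 2.** *Let $Q_x\equiv Q$ be positive recurrent with stationary law $\mu$. Suppose $b$ and $\sigma$ are bounded on bounded sets, uniformly in $i$. Let $V\in C^2(\mathbb R^d)$ satisfy (1), with $\sum_i\mu_i\beta_i^+<\infty$.*

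*(i) Let $\sum_i\mu_i\beta_i<0$. If $V\to\infty$, then $Z$ is ergodic. If $V\to0$, then $|X_t|\to\infty$ almost surely.*

*(ii) Let $\sum_i\mu_i\beta_i<0$, $V\to\infty$ and $\sup_i\beta_i<\infty$. Then $Z$ is exponentially ergodic if and only if $\Lambda$ is. If $\mathbb E[\zeta r(c\zeta)]<\infty$ for a rate $r$ and some $c>0$, the conclusion of Theorem 1(b) holds. In particular, for $\alpha>0$, $\mathbb E\zeta^{1+\alpha}<\infty$ implies $\|P_t(z,\cdot)-\pi\|=o(t^{-\alpha})$.*

*(iii) Let $\sum_i\mu_i\beta_i=0$ and $V\to\infty$, with $\beta$ bounded and not identically zero. If $\mathbb E\zeta^2<\infty$, then $Z$ is Harris recurrent.*

**Theorem 3 (sharpness).**

*(i) Let $\mathcal M$ be finite and $d\ge2$. Let $Q_x$ have positive off-diagonal entries and depend only on $x/|x|$ for $|x|\ge1$. Let $V=(1+|x|^2)^{1/2}$, and let $\beta$ be any vector with $\bar\beta>0$. Then there are globally Lipschitz, uniformly elliptic coefficients satisfying (A) for which $Z$ is transient.*

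*(ii) Theorem 1(a) is false if uniform integrability is weakened to $\sup_x\mathbb E_{x,i}\Gamma<\infty$.*

*(iii) The tail hypothesis of Theorem 1(c) holds if $\sup_x\mathbb E_{x,i}[\Gamma\log^{1+\varepsilon}(e+\Gamma)]<\infty$ for some $\varepsilon>0$. The theorem is false under this condition with $\varepsilon=0$.*

*(iv) Theorem 2(iii) is false if $\mathbb E\zeta^2<\infty$ is weakened to $\mathbb E\zeta^{s}<\infty$, for any $s<2$.*

### Comparison with [14]

The hypotheses of Theorems 2.5–2.7 of [14] produce a positive function $\xi$ with finitely many values such that $Q_x\xi+\beta\xi\le-c\xi$ for all $x$. This inequality passes to every $Q\in\mathcal Q$. A stationary $Q$-chain therefore satisfies $\mathbb E\exp\int_0^t\beta_{\Lambda_s}ds\le Ce^{-ct}$, and Jensen's inequality gives $\bar\beta\le-c$. So each of those M-matrix conditions implies ours.

In Example 2.1 of [14], $\Lambda$ is a birth–death chain on $\{1,2,\dots\}$ with birth rate $b$ and death rate $a$. The continuous component is the absolute value of the solution of
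$$dX_t=(\kappa-1/\Lambda_t)X_t\,dt+\sqrt2\,dB_t.$$
For $a=2$ and $b=1$, Shao obtains recurrence for $\kappa$ below about $0.614$ and transience for $\kappa$ above about $0.732$.

For any $a>b$, Theorem 2 with $V=|x|^{\pm1}$ at infinity gives the exact threshold
$$\kappa_c=\sum_i\frac{\mu_i}{i}=\frac{a-b}{b}\log\frac{a}{a-b}.$$
The process is exponentially ergodic for $\kappa<\kappa_c$, recurrent for $\kappa=\kappa_c$, and transient for $\kappa>\kappa_c$. For $a=2$ and $b=1$ we get $\kappa_c=\log2$.

## 3. Preliminaries

For finite $D\subset\mathcal M$, let $\rho_D$ be the exit time of $\Lambda$ from $D$. For all $i$ and $t$,
$$\sup_x\mathbb P_{x,i}(\rho_D\le t)\to0\quad\text{as }D\uparrow\mathcal M.\tag{2}$$
Moreover, each $\mathcal R_i(R)$ is compact, and each $Q\in\mathcal Q$ is conservative and non-explosive.

These claims are immediate under the first alternative in (H3). Under the second, $e^{-Ct}w(\Lambda_t)$ stopped at $\rho_D$ is a supermartingale, which gives (2). The bound $\sum_{j\ne i}q_{ij}(x)w_j\le(C+\bar q_i)w_i$ gives compactness in $\ell^1$. Finally, $Qw\le Cw$ for $Q\in\mathcal Q$ by Fatou's lemma, so $Q$ is non-explosive.

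By (2) and (H1), $Z$ does not explode.

**Lemma 4.** *Let $\mathsf C\subset\mathbb R^d\times\mathcal M$ be compact, $O$ a ball, $j\in\mathcal M$ and $t>0$. There is $\varepsilon>0$ such that $P_t(z,A\times\{j\})\ge\varepsilon\,\mathrm{Leb}(A)$ for all $z\in\mathsf C$ and all Borel sets $A\subset O$.*

*Proof.* It suffices to treat one initial regime $i$. Choose $i=i_0,\dots,i_k=j$ with $q_{i_{l-1}i_l}(0)>0$. These rates are bounded below on a small ball $O_0$ around the origin.

Take an open ball $O'$ containing the closures of $O$ and $O_0$ and the projection of $\mathsf C$. By classical parabolic theory, each $L_{i_l}$-diffusion killed on leaving $O'$ has a continuous, strictly positive transition density on $(0,\infty)\times O'\times O'$.

Consider only paths that stay in $O'$ and make exactly the chosen jumps, at positions in $O_0$ and at times close to $lt/(k+1)$, $1\le l\le k$. The weight for having no other jump is at least $\exp(-t\max_l\bar q_{i_l})$. Integrating over the jump times and positions proves the bound. ∎

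Thus compact sets are petite and skeleton chains are irreducible. The conditional Borel–Cantelli lemma also gives the following.

**(V)** Almost surely, if $Z$ visits some compact set at arbitrarily large times, then it visits every nonempty open set at arbitrarily large times.

We use two standard results, due to Meyn–Tweedie, Down–Meyn–Tweedie and Fort–Roberts; see [8, R1–R3, R5 and Theorem 1]. Let $\mathsf C$ be compact and $\tau=\inf\{t\ge1:Z_t\in\mathsf C\}$.

**(M1)** If $\mathsf C$ is hit almost surely from every point, then $Z$ is Harris recurrent.

**(M2)** Let $r\equiv1$ or let $r$ be a rate. Suppose $\mathbb E_z\int_0^\tau r(t)\,dt$ is finite for all $z$ and bounded on $\mathsf C$. Then $Z$ is ergodic, and $r(ct)\|P_t(z,\cdot)-\pi\|\to0$ for some $c>0$ and all $z$.

To match (M2) with [8], note that $r(t)\le r(1)^{1+t}$ and that $t^{-1}\log r(t)$ is nonincreasing. If its limit is zero, $r$ is subgeometric. Otherwise $r$ lies between two exponentials.

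## 4. The averaging lemma

Each part of Theorem 1 implies that $\Gamma$ is uniformly integrable under $(\mathbb P_{x,i})_x$ for each $i$. In this section we assume this and $\bar\beta<0$.

Put $\mathcal X_F=\mathbb R^d\times F$, $T_0=0$, and
$$T_{n+1}=\inf\{t\ge T_n+1:\Lambda_t\in F\},\qquad\Gamma_n=\int_0^{T_n}K_{\Lambda_t}\,dt.$$
Then $n\le T_n\le\Gamma_n$. For $z\in\mathcal X_F$, the strong Markov property writes $\Gamma_n$ as a sum of $n$ terms. The law of each term is a mixture of laws of $\Gamma$ under $\mathbb P_{z'}$, $z'\in\mathcal X_F$. Hence $\Gamma_n$ is uniformly integrable over $z\in\mathcal X_F$, for each fixed $n$.

The next lemma replaces the Perron–Frobenius argument of [14]. It uses limits of occupation measures, as in the theories of Markov decision processes [5] and stochastic persistence [4].

**Lemma 5.** *There are $n\ge1$ and $R>0$ such that*
$$\mathbb E_{x,i}\int_0^{T_n}\max\{\ell(Z_t),-n\}\,dt\le-2\qquad(|x|>R,\ i\in F).$$

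*Proof.* **Step 1: two estimates.** For finite $D$ put
$$\varepsilon(D)=\sup_{z\in\mathcal X_F}\mathbb E_z\int_0^TK_{\Lambda_t}1\{\Lambda_t\notin D\}\,dt\le\sup_{z\in\mathcal X_F}\mathbb E_z[\Gamma;\rho_D<T].$$
We have $\mathbb P_z(\rho_D<T)\le\mathbb P_z(T>t)+\mathbb P_z(\rho_D\le t)$. So (2) and uniform integrability give $\varepsilon(D)\to0$ as $D\uparrow\mathcal M$.

Next fix $n$, and let $\eta$ be the hitting time of $\{|x|\le n\}$ by $X$. By linear growth, $g=(1+|x|^2)^{-1}$ satisfies $L_jg\le C_Dg$ for $j\in D$. Therefore
$$\mathbb P_{x,i}(\eta\le T_n)\le\mathbb P_{x,i}(T_n>t)+\mathbb P_{x,i}(\rho_D\le t)+e^{C_Dt}(1+n^2)g(x).$$
Choose $t$, then $D$, then $|x|$ large. This shows that the left side tends to $0$ as $|x|\to\infty$, for $i\in F$. By uniform integrability of $T_n$,
$$\mathbb E_{x,i}\int_0^{T_n}1\{|X_t|\le n\}\,dt\to0\quad\text{as }|x|\to\infty.\tag{3}$$

**Step 2: occupation measures.** Suppose the lemma is false. For every $n$ we can then choose $z_n\in\mathcal X_F$ at which the expectation in the lemma exceeds $-2$ and the expectation in (3) is at most $1$. Define probability measures
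$$m_n(\cdot)=\frac{1}{\mathbb E_{z_n}T_n}\,\mathbb E_{z_n}\int_0^{T_n}1\{Z_t\in\cdot\}\,dt.$$
Since $T_n\ge n$,
$$m_n(|x|\le n)\le\frac1n,\qquad\int K_i1\{i\notin D\}\,dm_n\le\varepsilon(D),\qquad\int\max\{\ell,-n\}\,dm_n\ge-\frac2n.\tag{4}$$
The numbers of jumps into and out of a regime $j$ during $(0,T_n]$ differ by at most one. The second has mean at most $\bar q_j\mathbb E_{z_n}T_n<\infty$. Taking compensators gives
$$\Big|\sum_i\int q_{ij}(x)\,m_n(dx,i)\Big|\le\frac1n.\tag{5}$$

**Step 3: the limit is stationary.** By (4), along a subsequence $m_n(\mathbb R^d\times\{i\})\to\nu_i$ for all $i$, where $\nu$ is a probability vector with $\sum_i\nu_iK_i<\infty$.

If $\nu_i>0$, average the row $q_{i\cdot}(x)$ with respect to $m_n$ conditioned on $\{|x|>n\}\times\{i\}$. This average lies in $\mathcal R_i(n)$. By compactness and a diagonal argument, it converges along a further subsequence to a row $q^*_{i\cdot}\in\mathcal R_i$. If $\nu_i=0$, choose any $q^*_{i\cdot}\in\mathcal R_i$.

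We obtain $Q^*\in\mathcal Q$ with $\int q_{ij}(x)\,m_n(dx,i)\to\nu_iq^*_{ij}$ for all $i,j$. Write $q_j^*=-q_{jj}^*$. Fatou's lemma in (5) yields
$$\sum_{i\ne j}\nu_iq^*_{ij}\le\nu_jq^*_j.$$

Let $u^{k}_j(t)$ be the probability that the $Q^*$-chain with initial law $\nu$ is at $j$ at time $t$ and has made at most $k$ jumps. Decomposing at the last jump,
$$u^{k+1}_j(t)=\nu_je^{-q_j^*t}+\int_0^t\sum_{i\ne j}u^k_i(s)\,q^*_{ij}\,e^{-q_j^*(t-s)}ds.$$
By induction $u^k_j(t)\le\nu_j$ for all $k$. Since $Q^*$ is non-explosive, its law at time $t$ is a probability vector dominated by $\nu$, and so equals $\nu$. Thus $\nu$ is stationary, and $\sum_i\nu_i\beta_i\le\bar\beta<0$.

**Step 4: contradiction.** By (A) and (4), for every finite $D$,
$$0\le\limsup_n\int\max\{\ell,-n\}\,dm_n\le\sum_{i\in D}\nu_i\beta_i+\varepsilon(D).$$
Letting $D\uparrow\mathcal M$ gives $\sum_i\nu_i\beta_i\ge0$, a contradiction. ∎

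## 5. Proof of Theorem 1

Fix $n$ and $R$ from Lemma 5. Put
$$\gamma=\max\{\ell,-n\},\qquad U=\log V,\qquad\mathsf C=\{|x|\le R\}\times F.$$
Let $S_k=T_{nk}$, $S=S_1$, and $N=\inf\{k\ge0:Z_{S_k}\in\mathsf C\}$.

By Itô's formula,
$$M_t=\frac{V(X_t)}{V(X_0)}\exp\Big(-\int_0^t\gamma(Z_s)\,ds\Big)$$
is a positive supermartingale with $M_0=1$. Hence $\mathbb E_zM_S\le1$, and $M^*=\sup_tM_t$ satisfies $\mathbb P_z(M^*>y)\le1/y$. Define
$$\Delta=\int_0^S\gamma(Z_t)\,dt+\log(1+M_S),\qquad W=n\Gamma_n+\log(1+M^*).$$
Since $|\gamma(x,i)|\le nK_i$,
$$U(X_S)-U(X_0)\le\Delta,\qquad\max\Big\{|\Delta|,\ S,\ \sup_{t\le S}\big(U(X_t)-U(X_0)\big)\Big\}\le W.\tag{6}$$
Lemma 5 and Jensen's inequality give
$$\mathbb E_z\Delta\le-2+\log2<-1\qquad(z\in\mathcal X_F\setminus\mathsf C).\tag{7}$$

The variable $W$ is a sum of $n+1$ terms. So, for $z\in\mathcal X_F$,
$$\mathbb P_z(W>t)\le n\sup_{z'\in\mathcal X_F}\mathbb P_{z'}\Big(\Gamma>\frac t{n(n+1)}\Big)+2e^{-t/(n+1)}.\tag{8}$$
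Also, $W$ is uniformly integrable over $z\in\mathcal X_F$.

### Parts (a) and (b)

In case (a) set $r\equiv1$. In case (b) replace $r$ by $r(c\,\cdot)$, so that $c=1$. Multiplying $V$ by a constant, assume $U\ge0$. Put $G(t)=\int_0^tr(s)\,ds$. This function is convex and increasing, and $G(t)\le tr(t)$.

Bound $W$ by $n+1$ times its largest term, and use $r(t)\le r(1)^{1+t}$ for the logarithmic term. This gives $c_1\in(0,1]$ with
$$\sup_{z\in\mathcal X_F}\mathbb E_z[W\,r(c_1W)]<\infty.\tag{9}$$

Choose $\delta\in(0,1]$ with $\delta\sup_{\mathcal X_F}\mathbb E_zS\le1/2$, and put $\Delta'=\Delta+\delta S$. Then $|\Delta'|\le2W$, and $\mathbb E_z\Delta'\le-1/2$ on $\mathcal X_F\setminus\mathsf C$.

For $u_0\ge0$ let $\omega(s)=r(u_0+s)/r(u_0)-1$. We claim that $u_0$ can be chosen so that, for all small $p>0$,
$$\sup_{z\in\mathcal X_F}\mathbb E_z[2W\,\omega(2pW)]\le\tfrac12.\tag{10}$$
This is trivial if $r\equiv1$. Otherwise let $4p\le c_1$.

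On $\{2pW>u_0\}$ we have $\omega(2pW)\le r(c_1W)/r(u_0)$. By (9), this event contributes at most $1/4$ once $u_0$ is large. Fix such a $u_0$.

For every $y>0$, the complementary event contributes at most
$$2y\,\omega(2py)+2\omega(u_0)\,\mathbb E_z[W;W>y].$$
This is at most $1/4$ if we take $y$ large and then $p$ small. So (10) holds.

Since $\log r$ is concave and nondecreasing,
$$|r(v')/r(v)-1|\le\omega(|v'-v|)\qquad(v,v'\ge u_0).$$
Let $z=(x,i)\in\mathcal X_F\setminus\mathsf C$, $s\ge0$ and $v=u_0+pU(x)+s$. By (6),
$$v+p\Delta'\ge u_0+pU(X_S)+s+p\delta S\ge u_0.$$
Convexity of $G$ now gives
$$G(v+p\Delta')-G(v)\le p\Delta'\,r(v+p\Delta')\le p\,r(v)\big[\Delta'+2W\omega(2pW)\big].$$
By (10), the right side has nonpositive mean. Hence
$$G\big(u_0+pU(X_{S_{k\wedge N}})+p\delta S_{k\wedge N}\big),\qquad k\ge0,$$
is a nonnegative supermartingale. Since $S_k\ge k$, it follows that $N<\infty$ almost surely and
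$$\mathbb E_zG(p\delta S_N)\le G(u_0+pU(x))\qquad(z=(x,i)\in\mathcal X_F).\tag{11}$$

Now start from an arbitrary $z=(x,i)$, and let $\tau=\inf\{t\ge1:Z_t\in\mathsf C\}$. Apply (11) at time $T$. Using $U(X_T)\le U(x)+\Gamma+\log M^*$, we get
$$\begin{aligned}\mathbb E_zG(p\delta\tau/2)&\le\mathbb E_zG(p\Gamma)+\mathbb E_zG(u_0+pU(X_T))\\&\le2\,\mathbb E_zG(3p\Gamma)+G(3u_0+3pU(x))+\mathbb E_zG(3p\log M^*).\end{aligned}$$
For small $p$, chosen independently of $z$, this is finite for every $z$ and bounded on $\mathsf C$. Applying (M2) to $r(p\delta\,\cdot/2)$ proves (a) and (b). ∎

### Part (c)

We use a truncation of the kind found in the transience criterion of Foss and Denisov [9]. By (8), the nonincreasing function $h(t)=\sup_{z\in\mathcal X_F}\mathbb P_z(W>t)$ is integrable.

Start from $z=(x,i)\in\mathcal X_F$. Let $\Delta_k$ and $W_k$ be the variables $\Delta$ and $W$ for the process shifted by $S_{k-1}$. For an integer $m\ge1$ put
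$$\xi_k=\Delta_k1\{|\Delta_k|\le m+k\},\qquad H_k=\sum_{j\le k}\big(\xi_j-\mathbb E[\xi_j\mid\mathcal F_{S_{j-1}}]\big).$$
For large $m$, (7) and uniform integrability give
$$\mathbb E[\xi_k\mid\mathcal F_{S_{k-1}}]\le-\tfrac12\quad\text{on }\{N\ge k\}.$$
Moreover,
$$\mathbb P_z(\xi_k\ne\Delta_k\text{ for some }k)\le\sum_{j>m}h(j).$$
The Hájek–Rényi inequality for martingales gives
$$\mathbb P_z\Big(|H_k|>\frac{m+k}4\text{ for some }k\Big)\le16\sum_{k\ge1}\frac{\mathbb E_z\xi_k^2}{(m+k)^2}\le16\sum_{j>m}\frac1{j^2}\int_0^j2t\,h(t)\,dt.$$
Both bounds are tails of convergent series. For the second, use Fubini's theorem and $\sum_{j\ge t}j^{-2}\le2/t$. Fix $m$ so large that their sum is at most $1/2$.

With probability at least $1/2$ we then have
$$U(X_{S_k})\le U(x)+\frac m4-\frac k4\quad\text{for all finite }k\le N.$$
Since $U\to-\infty$, there is $R'$ such that $U(x)+m/4<\min_{|y|\le R}U(y)$ whenever $|x|>R'$. For such $x$ the displayed inequality forces $N=\infty$. So the event
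$$\mathcal E=\{\limsup_kU(X_{S_k})/k\le-1/4\}$$
has probability at least $1/2$.

If $|x|\le R'$, then with probability bounded below $\Lambda$ makes no jump up to time $n$, so that $S=n$, and $|X_n|>R'$. This follows from the proof of Lemma 4. Therefore $\inf_{z\in\mathcal X_F}\mathbb P_z(\mathcal E)>0$.

The event $\mathcal E$ is shift-invariant for the chain $(Z_{S_k})$. By Lévy's zero–one law, $\mathbb P_{Z_{S_k}}(\mathcal E)\to1_{\mathcal E}$ almost surely. Hence $\mathbb P_z(\mathcal E)=1$.

Finally, $\sum_kh(\varepsilon k)<\infty$ for each $\varepsilon>0$, so $W_k=o(k)$ almost surely. By (6),
$$\sup_{S_k\le t\le S_{k+1}}U(X_t)\le U(X_{S_k})+W_{k+1}\to-\infty.$$
Thus $|X_t|\to\infty$. For a general starting point, apply the strong Markov property at $T$. ∎

## 6. Proof of Theorem 2

Modify $V$ on a ball so that it is positive everywhere. Then (A) holds, and we can take $K_i=\max\{K,\beta_i\}$ for a constant $K\ge1$. We have $\mathcal Q=\{Q\}$ and $\bar\beta=\sum_i\mu_i\beta_i$. Take $F=\{o\}$. The law of $\Gamma$ does not depend on $x$.

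**Part (i).** The interval $[0,T]$ is covered by three pieces:

- the initial passage to $o$;
- the first unit of time spent at $o$;
- the excursions that start during that unit of time.

These excursions are i.i.d., and their number is an independent Poisson variable.

The cycle formula gives
$$\mathbb E_o\int_0^\zeta K_{\Lambda_t}dt=\mathbb E\zeta\,\sum_i\mu_iK_i<\infty.$$
A cycle visits any given $i$ with positive probability, so the integral over the initial passage from $i$ also has finite mean. Hence $\mathbb E_i\Gamma<\infty$, and Theorem 1(a) and (c) apply.

**Part (ii).** Now $K_i$ can be taken constant. The variable $T-1$ is at most the largest of the durations of the initial passage and of the excursions above. The function $\Phi(t)=t\,r(ct/2)$ satisfies $\Phi(1+t)\le\Phi(2)+2t\,r(ct)$. Bounding the maximum by a sum and arguing as in (i), we get $\mathbb E_i\Phi(T)<\infty$ for every $i$. So Theorem 1(b) applies.

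The chain $\Lambda$ is exponentially ergodic exactly when $\mathbb Ee^{c\zeta}<\infty$ for some $c>0$ [2, Chapter 6]. In that case take $r(t)=e^t$. The converse holds because $\Lambda$ is a marginal of $Z$.

**Part (iii).** After scaling, $V\ge e$. There are constants $C,K\ge1$ with $|\beta_i|\le K$ and $L_iV\le\beta_iV+C$ everywhere. Start from $(x,o)$ and put $A=\int_0^\zeta\beta_{\Lambda_t}dt$.

The cycle formula gives $\mathbb EA=0$. Also $\mathbb EA^2>0$: with positive probability the cycle visits a regime with $\beta_i\ne0$, and given its jump sequence, $A$ is then a nontrivial linear combination of independent exponential variables.

Since $\Lambda$ is independent of $B$, Itô's formula conditionally on $\Lambda$ yields
$$\mathbb E[V(X_\zeta)\mid\Lambda]\le e^AV(x)+Ce^{K\zeta}.$$
Put $u=\log V(x)$ and $Y_u=\log(e^A+Ce^{K\zeta-u})$. Jensen's inequality for the concave function $\log\log$ gives
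$$\mathbb E\log\log V(X_\zeta)-\log\log V(x)\le\mathbb E\log(1+Y_u/u).\tag{12}$$
For $u\ge\log C$,
$$0\le Y_u-A\le\log(1+Ce^{2K\zeta-u})\le Ce^{-u/2}+(1+2K\zeta)1\{\zeta>u/(4K)\}.$$
Since $\mathbb E\zeta^2<\infty$, it follows that $u\,\mathbb EY_u\to0$ as $u\to\infty$.

The variables $u^2[Y_u/u-\log(1+Y_u/u)]$ are nonnegative and converge to $A^2/2$. By Fatou's lemma,
$$\limsup_{u\to\infty}u^2\,\mathbb E\log(1+Y_u/u)\le-\tfrac12\mathbb EA^2<0.$$
So the right side of (12) is negative outside some closed ball $O$.

Let $\zeta_k$ be the successive return times to $o$. Then $\log\log V(X_{\zeta_k})$, stopped when $X_{\zeta_k}\in O$, is a nonnegative supermartingale, and so it converges. Thus either $(X_{\zeta_k})$ enters $O$, or it stays bounded. By (V), in both cases $Z$ hits $O\times\{o\}$. Since $\Lambda$ reaches $o$ from every regime, (M1) completes the proof. ∎

**Remark.** The polynomial exponent in (ii) cannot be improved. For $\alpha'>\alpha$, take $\mathcal M=\{0,1,\dots\}$, with nonzero jump rates $q_{0j}=j^{-2-\alpha'}$ and $q_{j0}=1/j$. Then $\mathbb E\zeta^{1+\alpha}<\infty$ and $\mu_j=\mu_0j^{-1-\alpha'}$, while $\mathbb P_0(\Lambda_t=j)\le tj^{-2-\alpha'}$. Summing over $j>2t/\mu_0$ gives $\|P_t((x,0),\cdot)-\pi\|\ge ct^{-\alpha'}$ for $t\ge1$.

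## 7. Proof of Theorem 3

### (i) The threshold

Write $\theta=x/|x|$, and $Q_x=Q(\theta)$ for $|x|\ge1$. Choose $Q^*\in\mathcal Q$ whose stationary law $\nu$ has $\lambda:=\sum_i\nu_i\beta_i>0$. Since $Q^*$ is irreducible, there is a vector $\xi$ with $Q^*\xi(i)+\beta_i=\lambda$ for all $i$.

Each row of $Q^*$ is a convex combination of the corresponding rows of the matrices $Q(\theta)$. Hence the continuous function $h_i(\theta)=Q(\theta)\xi(i)+\beta_i$ has maximum at least $\lambda$. We can therefore choose, on the sphere, a smooth function $k_i\le h_i$ and a smooth positive probability density $\phi_i$ with $\bar k_i:=\int k_i\phi_i>\lambda/2$.

Let $\Delta_S$ and $\nabla_S$ be the spherical Laplacian and gradient. The elliptic operator $\mathcal D_i=\Delta_S+\nabla_S\log\phi_i\cdot\nabla_S$ is symmetric with respect to $\phi_i$. Since the sphere is connected, there is a smooth $g_i$ with $\mathcal D_ig_i=\bar k_i-k_i$.

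For a large constant $n$, define on $|x|\ge1$
$$L_i=\Delta+\beta_i\,x\cdot\nabla+n\mathcal D_i,$$
where $\Delta$ now denotes the Laplacian and $\mathcal D_i$ acts on $\theta$. Recall that
$$\Delta_S=\sum_{k,l}(|x|^2\delta_{kl}-x_kx_l)\partial_k\partial_l-(d-1)\,x\cdot\nabla.$$
So the diffusion matrix is $2I+2n(|x|^2I-xx^*)$, and we use this formula on all of $\mathbb R^d$. It is uniformly positive definite with bounded second derivatives, so its square root is Lipschitz. The drift is smooth and homogeneous of degree one on $|x|\ge1$, and we extend it smoothly inside. Finally $L_iV/V\to\beta_i$, so (A) holds.

Let $\Psi(x,i)=\log|x|+\xi_i+g_i(\theta)/n$. For large $n$ and $|x|$,
$$\mathcal A\Psi=h_i+\bar k_i-k_i+O(1/n)+O(|x|^{-2})\ge\lambda/4.$$
The jumps of $\Psi$ and the vector $\sigma^*\nabla\Psi$ are bounded. Hence $\mathcal Ae^{-p\Psi}\le0$ outside a ball, for small $p>0$.

Since $e^{-p\Psi}$ is comparable to $|x|^{-p}$, from every sufficiently distant point the process avoids that ball forever with probability at least $1/2$. So almost surely it does not travel between the ball and the distant region infinitely often. By (V), $Z$ is transient. ∎

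For example, take two regimes with $\beta=(1,-2)$, and let $q_{12}(\theta)=q_{21}(\theta)$ have range $[1,3]$. Every frozen matrix $Q(\theta)$ gives the average $-1/2$, but $\bar\beta=1/4$. So it is not enough to average separately at each $x$.

### (ii) and (iii): the tail conditions

In the remaining examples $d=1$ and
$$dX_t=b_{\Lambda_t}X_t\,dt+\sqrt2\,dB_t.\tag{13}$$
For (ii) and (iii), let $\mathcal M=\{0,1,\dots\}$ and $y=y(x)=3+\frac12\log(1+x^2)$. The nonzero jump rates are
$$q_{j,j-1}=1,\qquad q_{0j}(x)=\epsilon(y)\,y^{-1}(1-1/y)^{j-1}\qquad(j\ge1),$$
where $\epsilon$ is positive and continuous and $y\epsilon(y)$ is bounded. Conditions (H1)–(H3) hold, with $w_j=j+1$.

The only matrix in $\mathcal Q$ is that of the pure death chain absorbed at $0$, so $\bar\beta=\beta_0$. We take $V=e^{\pm y}$, $\beta_i=\pm b_i$, constant $K_i$, and $F=\{0\}$.

Excursions from regime $0$ start at rate $\epsilon(y(X_t))$. An excursion started at position $x$ lasts an exponential time with mean $y(x)$. Let $\mathsf e$ be a standard exponential variable. For increasing $\Phi\ge0$, summing over the excursions that start before time $1$ gives
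$$\sup_x\mathbb E_{x,0}\Phi(T)\le\Phi(1)+\sup_{y\ge3}\epsilon(y)\,\mathbb E\Phi(1+y\mathsf e).\tag{14}$$
Starting from $i\ge1$ adds one term, for the gamma-distributed initial passage.

**Proof of (ii).** Take $b_0=-1$, $b_j=1$ for $j\ge1$, $\epsilon(y)=60/y$ and $V=e^y$. Then $\bar\beta=-1$, and $\sup_x\mathbb E_{x,i}T<\infty$ by (14).

Let $f(x,j)=(y+j/4)^{-1}\le1/3$. Direct calculation gives
$$(y')^2\le\tfrac14,\qquad L_0y\ge-\tfrac98,\qquad L_jy=\frac{1+x^4}{(1+x^2)^2}\ge\tfrac12\quad(j\ge1).$$
Consequently $L_jf=-f^2L_jy+2f^3(y')^2\le(\frac16-L_jy)f^2$.

For $j\ge1$ the jump term is $f(x,j-1)-f(x,j)\le\frac{13}{48}f^2$.

From regime $0$, a jump lands in $\{j\ge y\}$ with probability at least $(1-1/y)^y\ge1/4$, and it then reduces $f$ by at least $f/5$. The other jumps also reduce $f$. So the jump term at $0$ is at most $-3f^2$.

Altogether $\mathcal Af\le-f^2/16$ everywhere. Thus $f(Z_t)$ converges and $\int_0^\infty f(Z_t)^2dt<\infty$ almost surely. Hence $f(Z_t)\to0$, and $Z$ is transient. ∎

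**Proof of (iii).** The first assertion is Markov's inequality.

For the second, take $b_0=1$, $b_j=-1$ for $j\ge1$, $\epsilon(y)=1/(y\log y)$ and $V=e^{-y}$. Then $\bar\beta=-1$, and $\sup_x\mathbb E_{x,i}[T\log(e+T)]<\infty$ by (14).

For the diffusion in regime $0$, $e^{-t}X_t$ is almost surely bounded, so $y(X_t)\le t+O(1)$. Hence $\int_0^\infty\epsilon(y(X_t))\,dt=\infty$ along that diffusion, and every sojourn in regime $0$ ends. So there are infinitely many excursions.

An excursion started at $x$ lasts longer than $y(x)$ with probability $e^{-1}$. Given such a duration, its final position is Gaussian, with mean of modulus at most $|x|e^{-y(x)}\le1$ and variance at most $1$. So each excursion ends in $[-3,3]\times\{0\}$ with conditional probability at least $3/(4e)$. By (M1), $Z$ is Harris recurrent. ∎

### (iv) The critical case

The mechanism is known for critical random difference equations, which are recurrent under moment conditions [3] but can be transient when the additive term has heavy tails [1].

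Choose $\alpha\in(\max\{1,s\},2)$. The regime space consists of a state $o$ and, for each $m\ge1$, a directed path of $2m^2$ states.

- From $o$, the chain enters path $m$ at rate $m^{-1-\alpha}$.
- It moves along that path at rate $m$, and from the last state it returns to $o$ at rate $m$.
- In (13), $b_o=0$, $b=-1$ on the first half of each path, and $b=1$ on the second half.

Then (1) holds with $\beta=b$ and $V=|x|$ for $|x|>1$.

Let $T^-$ and $T^+$ be the times that a cycle spends in the two halves. Given $m$, they are independent gamma variables with mean $m$ and variance $1$. Their central moments of each order are bounded uniformly in $m$. It follows that:

- the chain is positive recurrent and $\mathbb E\zeta^s<\infty$;
- $\mathbb P(T^+>t)\ge ct^{-\alpha}$ for $t\ge1$;
- $A=T^+-T^-$ is centred and has moments of all orders, so $\sum_i\mu_i\beta_i=0$.

Start in regime $o$, index the cycles by $k$, and let $\zeta_n$ be the end of the $n$-th cycle. Given $\Lambda$, the variable $X_{\zeta_n}$ is Gaussian with variance
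$$v_n=2\int_0^{\zeta_n}\exp\Big(2\int_t^{\zeta_n}b_{\Lambda_u}du\Big)dt\ \ge\ \max_{k\le n}\,(e^{2T_k^+}-1)\,e^{2(A_{k+1}+\dots+A_n)}.$$

Choose $a\in(1/2,1/\alpha)$. Then
$$\mathbb P\big(\max_{k\le n}T_k^+\le2n^a\big)\le e^{-c'n^{1-a\alpha}}.$$
The bound $\mathbb E|A_1+\dots+A_n|^{2l}=O(n^l)$, with $l$ large, gives
$$\mathbb P\big(\max_{k\le n}|A_{k+1}+\dots+A_n|>n^a\big)=O(n^{-2}).$$
Outside these two events, $v_n\ge e^{2n^a}-1$. Since $\mathbb P(|X_{\zeta_n}|\le1\mid\Lambda)\le v_n^{-1/2}$, we conclude that $\sum_n\mathbb P(|X_{\zeta_n}|\le1)<\infty$.

So almost surely only finitely many entrances into regime $o$ occur with $|X|\le1$. From any compact set, the next entrance into $o$ has this property with probability bounded below. Therefore $Z$ leaves every compact set for good, and it is transient. ∎
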